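# Exact variance and position tails for a correlated jumping process with Lévy-distributed velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle whose velocity is a kangaroo process with a stable Lévy distribution of index $\alpha$ and a covariance decaying as $t^{-\theta}$. Srokowski argued that the position variance can then be finite, and his estimate places the threshold at $\theta=2$. We prove that the threshold is $\theta=1$ and that below it the variance is exactly proportional to $t^{2-\theta}$ at all times. This holds for every symmetric velocity density with an infinite second moment, even if the mean jumping rate diverges. We then determine the tail of the position distribution for all parameters for which the position exists. With $b=(2-\alpha)/\theta$, it is algebraic for $b<1$, exponential for $b=1$ and faster than exponential for $b>1$. In particular, a Cauchy velocity can produce a Gaussian tail. For $1<b<\alpha$ we obtain the asymptotics of the density uniformly in time. It reveals a transition at $b=2\alpha/3$, where the number of flights responsible for a large displacement changes from one to a diverging number.

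## I. Introduction

Long tails and long correlations often occur together in transport problems. If a linear Langevin equation is driven by a stable noise, the position inherits the tail of the noise and its variance is infinite. Lévy walks avoid this by coupling the length of a flight to its duration [1]. The coupling does not always suffice: the mean squared displacement of generalised Lévy walks diverges in part of their parameter space [2,3]. The tails of those walks have been derived from a heuristic big jump principle, which attributes a large displacement to a single flight [4].

The kangaroo process (KP) [5] provides a coupling of another kind. Its value is redrawn at a rate which depends on the current value, so the stationary distribution and the covariance can be prescribed separately. Srokowski [6] took a KP with a stable distribution and the covariance $\sim t^{-\theta}$ as the velocity of a particle. His main conclusion was that the position variance may be finite, because fast flights are short. He estimated that, within the range $\alpha(1+\theta)>2$, this happens if $\alpha\theta/(\alpha+\theta-2)>2$, which amounts to $\theta<2$. The growth of the variance and the shape of the tails were studied by simulations at $\alpha=3/2$, $\theta=1$.

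In kinetic theory the same model is a linear relaxation equation with a velocity-dependent collision frequency. Its long-time limits are known, both for long-tailed equilibria and for frequencies which vanish at small velocity [7,8]. Such limits describe the bulk of the distribution and do not decide which moments exist. Large deviations have been analysed for a constant rate with Gaussian [9] or bounded [10] velocities, and condensation into one long run has been found at late times [11].

The aim of this paper is to replace the estimate of Ref. [6] by an exact criterion and to determine how light the position tail really is. In Sec. II we define the process and remove the requirement of a finite mean rate. The variance is calculated in Sec. III and the tails in Sec. IV. Sec. V compares the results with other models, and Sec. VI collects them. The estimates which complete the proof of the density formula are in the Appendix.

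## II. The jumping process

Let $P_1(v)$ be an even probability density. Let $\nu(v)$ be an even, locally bounded rate, positive almost everywhere on $\{P_1>0\}$. Suppose first that $\bar\nu=\int\nu P_1\,dv$ is finite. The velocity $\xi(t)$ keeps a value $v$ for an exponential time with the rate $\nu(v)$; we call this stretch a flight. The next value is drawn from

$$Q(v)=\nu(v)P_1(v)/\bar\nu. \tag{1}$$

The position is $x(t)=\int_0^t\xi(s)\,ds$. The density $P_1$ is stationary, and we start from it unless stated otherwise. Flights then begin at the mean rate $\bar\nu$.

The stationary state is attracting. If the process starts from $Q$, its density at time $t$ is $Q(v)\int_{[0,t]}e^{-\nu(v)(t-s)}m(ds)$, where $m$ is the renewal measure of the starting times of flights. The mean duration of a flight is $1/\bar\nu$, so this density converges to $P_1(v)$ by the key renewal theorem. We therefore do not use the time-dependent rescaling of the velocity which was introduced in Ref. [6] to compensate for a numerically observed decay of $P_1$.

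The rate chosen in Ref. [6] is

$$\nu(v)=\Big[2\int_0^{|v|}w^2P_1(w)\,dw\Big]^{1/\theta}. \tag{2}$$

If $P_1$ has an infinite second moment, the substitution $W=\nu^\theta$ gives the unnormalised covariance

$$\mathcal C(s)=\int v^2P_1e^{-\nu s}\,dv=\int_0^\infty e^{-sW^{1/\theta}}dW=\Gamma(1+\theta)\,s^{-\theta},\qquad s>0. \tag{3}$$

For the tails we need only the behaviour at large velocity. There we assume that $P_1$ and $\nu$ are continuous and positive for $v\neq0$, that $P_1$ is bounded, and that for $v\to\infty$

$$P_1\sim Av^{-1-\alpha},\qquad \nu\sim\kappa v^b,\qquad\text{and, if } b>1,\quad \nu''\sim\kappa b(b-1)v^{b-2}. \tag{4}$$

Here $0<\alpha<2$ and $b>0$, and $\sim$ means that the ratio tends to one. The stable density with the characteristic function $e^{-|k|^\alpha}$ has $A=\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$ and $P_1'\sim-(1+\alpha)Av^{-2-\alpha}$ [12]. Combined with the rate (2), it satisfies (4) with

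$$b=\frac{2-\alpha}{\theta},\qquad \kappa=\Big(\frac{2A}{2-\alpha}\Big)^{1/\theta}. \tag{5}$$

The restriction $\alpha(1+\theta)>2$ of Ref. [6] is $b<\alpha$, that is, $\bar\nu<\infty$. It can be lifted by the construction used for K-processes on countable spaces [13].

Take a Poisson process of triples $(\lambda_i,v_i,\tau_i)$, with $\lambda_i,\tau_i>0$ and the intensity $d\lambda\;\nu P_1dv\;\nu e^{-\nu\tau}d\tau$. Each triple is a flight with the velocity $v_i$ and the duration $\tau_i$, and the labels $\lambda_i$ give their order. An independent initial flight $(v_0,\tau_0)$ has the density $P_1\nu e^{-\nu\tau}$. Put

$$T_L(\lambda)=\tau_0+\sum_{\lambda_i<\lambda,\ |v_i|\le L}\tau_i,\qquad X_L(\lambda)=v_0\tau_0+\sum_{\lambda_i<\lambda,\ |v_i|\le L}v_i\tau_i .$$

On the event $|v_0|\le L$, the retained flights form the stationary KP with the same $\nu$ and with $P_1$ conditioned on $[-L,L]$. We call it the truncated process and denote its position by $x_L(t)$.

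As $L\to\infty$, $T_L$ increases to a finite $T$, since $\langle T(\lambda)-\tau_0\rangle=\lambda$. A symmetric Poisson sum converges if and only if $\min(1,\text{term}^2)$ is integrable with respect to the intensity; the convergence is then almost sure and locally uniform in $\lambda$ [14]. Thus $X_L$ has a limit $X$ exactly when

$$\int\nu P_1\min(1,v^2/\nu^2)\,dv<\infty. \tag{6}$$

Under (4) this means $b<\alpha$ or $\alpha+b>2$. For the rate (2) with $\theta<1$ it holds for any $P_1$, since $\int_1^\infty W^{-1/\theta}dW<\infty$. We assume (6) from now on.

The flights cover the time axis up to a null set, and $\tau_0$ has a density. A fixed $t$ therefore lies almost surely inside one flight. If it is the initial one, $\xi(t)=v_0$ and $x(t)=v_0t$. If it is flight $i$, we set

$$\xi(t)=v_i,\qquad x(t)=X(\lambda_i)+v_i\,[t-T(\lambda_i)]. \tag{7}$$

For large $L$ the time $t$ lies in the same flight of the truncated process, so $x_L(t)\to x(t)$ almost surely. It also follows that $\xi(t)$ has the density $P_1$ and that the remaining duration of its flight is exponential with the rate $\nu(\xi(t))$. If $\bar\nu<\infty$ or $\langle|\xi|\rangle<\infty$, then $x(t)$ is the ordinary integral of the velocity. In general it is the principal value defined by the symmetric cut-off.

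## III. Diffusion

Let $l_i$ be the distance travelled in flight $i$ within $[0,t]$. Given all speeds, durations and labels, the signs of the velocities are independent and equally likely. Hence $x(t)=\sum\pm l_i$ is a convergent series with random signs, and its conditional variance is $\sum l_i^2$. Moreover,

$$\sum_i l_i^2=2\iint_{0<s<s'<t}\xi(s)^2\,\mathbf 1\{s,s'\text{ lie in the same flight}\}\,ds\,ds'.$$

All terms are nonnegative, so we may average under the integrals:

$$\langle x^2(t)\rangle=2\int_0^t(t-s)\int v^2P_1e^{-\nu s}\,dv\,ds. \tag{8}$$

The Green–Kubo identity thus survives both an infinite velocity variance and an infinite mean rate. Its right-hand side is finite if and only if $\int v^2P_1/(1+\nu)\,dv<\infty$, a condition of the Kipnis–Varadhan type [15].

Inserting (3), we obtain the first result. *For the rate (2), every even density $P_1$ with an infinite second moment, and every $t>0$,*

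$$\langle x^2(t)\rangle=\begin{cases}\dfrac{2\,\Gamma(1+\theta)}{(1-\theta)(2-\theta)}\;t^{2-\theta},&\theta<1,\\[2mm] \infty,&\theta\ge1.\end{cases} \tag{9}$$

Whenever the variance is finite, the diffusion is enhanced, with an exponent and an amplitude which do not depend on $P_1$. For the stable law, the conditions $\theta<1$ and $\bar\nu<\infty$ together force $\alpha>1$. The extension (7) gives a finite variance for every $\alpha$.

The threshold differs from that of Ref. [6] because the estimate there samples the velocities of successive flights from $P_1$. They are in fact sampled from $Q$, whose tail is heavier by the factor $v^b$.

## IV. Tails of the position distribution

Assumption (4) is in force, except where we say otherwise. The letters $c$ and $C$ denote positive constants which may change from line to line.

### A. Algebraic tails

Let $b<1$. Condition (6) then implies $b<\alpha$. Consider a flight drawn from $Q$ and observed for a time at most $t'>0$. It covers a distance larger than $x$ with the probability

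$$G_{t'}(x)=\frac2{\bar\nu}\int_{x/t'}^\infty\nu P_1e^{-x\nu/v}dv\sim\frac{K}{\bar\nu}x^{-\mu},\qquad \mu=\frac{\alpha-b}{1-b},\quad K=\frac{2A\kappa^{1-\mu}\Gamma(\mu)}{1-b}. \tag{10}$$

To see this, bound $\nu$ and $P_1$ by $1\pm\varepsilon$ times their power laws and substitute $y=\kappa xv^{b-1}$. The result is a gamma integral whose upper limit, $\kappa x^bt'^{\,1-b}$, diverges.

For the stationary initial flight the corresponding probability is at most $\bar\nu G_t(x)/\inf_{v>x/t}\nu(v)=o(x^{-\mu})$. Let $Z(x)$ count the flights with $l_i>x$. Since $G_{t-s}\le G_t$, dominated convergence gives

$$\langle Z(x)\rangle=\bar\nu\int_0^tG_{t-s}(x)\,ds+o(x^{-\mu})\sim Ktx^{-\mu}.$$

We now show that events with several long flights are negligible. The number $\mathcal N$ of flights in $[0,t]$ has a geometric tail, because the durations drawn from $Q$ are independent and positive. Choose $n=\lceil C\ln x\rceil$ with $C$ so large that $\langle\mathcal N\mathbf 1_{\mathcal N>n}\rangle=o(x^{-\mu})$.

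The variables $|v_i|\min(\tau_i,t)$ for the first $n$ flights are independent and dominate the $l_i$. Two of them exceed $\varepsilon x/n$ with a probability $O(n^{2+2\mu}x^{-2\mu})$. Let $B$ be the union of this event and $\{\mathcal N>n\}$. Then $\langle\mathcal N\mathbf 1_B\rangle=o(x^{-\mu})$.

Outside $B$, $|x(t)|$ differs from the largest $l_i$ by at most $\varepsilon x$, and $Z((1\pm\varepsilon)x)\le1$. Therefore

$$\langle Z((1+\varepsilon)x)\rangle-o(x^{-\mu})\le\Pr[|x(t)|>x]\le\langle Z((1-\varepsilon)x)\rangle+o(x^{-\mu}).$$

Letting $\varepsilon\to0$, we conclude that *for $b<1$ and every $t>0$*

$$\Pr[|x(t)|>x]\sim K\,t\,x^{-\mu}\qquad(x\to\infty). \tag{11}$$

The moment of order $q>0$ is thus finite exactly for $q<\mu$. For a start from $Q$, the same proof gives (11) with $t$ replaced by $m([0,t))/\bar\nu$.

With the parameters (5), $\mu=(\alpha\theta+\alpha-2)/(\theta+\alpha-2)$, which exceeds 2 exactly when $\theta<1$. At $\alpha=3/2$, $\theta=1$, Eq. (11) reads $\Pr[|x(t)|>x]\sim t/x^2$, and the variance is infinite for both initial conditions. The exponential tails and the variance $\sim t^{0.83}$ reported for this point in Ref. [6] cannot, therefore, be properties of the untruncated model.

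### B. Exponential and faster tails

We bound the generating function $M(k)=\langle e^{kx(t)}\rangle$ for $k>0$. Let $Q_L$ be the density (1) of the truncated process, and let $(\cdot,\cdot)$ be the scalar product weighted by its stationary density. The Feynman–Kac formula gives

$$M_L(k)=(1,e^{tH}1),\qquad Hf=\nu\int fQ_L\,dv-(\nu-kv)f .$$

The operator $H$ is bounded and self-adjoint, and $e^{tH}$ preserves positivity.

For a positive $s>\sup_v(kv-\nu)$, put $\phi=\nu/(s+\nu-kv)$ and $q_L=\int\phi Q_L\,dv$. Then $H\phi=s\phi+(q_L-1)\nu$. The number $1-q_L$ has the sign of

$$\Psi_L=\int_{-L}^L\nu P_1(1-\phi)\,dv=2\int_0^L\nu P_1\,\frac{s(s+\nu)-k^2v^2}{(s+\nu)^2-k^2v^2}\,dv. \tag{12}$$

The equation $\Psi_L=0$ is the usual dispersion relation of a velocity jump process; compare Ref. [10].

The Cauchy–Schwarz inequality gives $(f,\nu)^2/(1,\nu)\le q_L\,(f,(s+\nu-kv)f)$. Hence $H\le s$ if $q_L\le1$. If $q_L\ge1$, then $H\phi\ge s\phi$ pointwise, so that $e^{tH}\phi\ge e^{st}\phi$. Since $1\ge\phi/\sup\phi$, we obtain

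$$\Psi_L\ge0\ \Rightarrow\ M_L\le e^{st},\qquad\qquad \Psi_L\le0\ \Rightarrow\ M_L\ge e^{st}\frac{(\phi,\phi)}{(\sup\phi)^2}. \tag{13}$$

The upper bound passes to the limit $L\to\infty$ by Fatou's lemma.

One consequence does not need (4). If $\nu\ge\kappa v^2$, condition (6) holds, and the integrand in (12) is nonnegative for $s=k^2/\kappa$. Then $M\le e^{k^2t/\kappa}$, and Chernoff's inequality shows that *for $\nu\ge\kappa v^2$, any even $P_1$, and all $x,t>0$,*

$$\Pr[x(t)>x]\le e^{-\kappa x^2/4t}. \tag{14}$$

Next let $b=1$, in which case (6) requires $\alpha>1$. For $k<\kappa$, the function $\phi$ is bounded uniformly in large $s$ and tends to zero as $s\to\infty$. Thus $\Psi=\lim_L\Psi_L$ tends to $\bar\nu>0$, and $M(k)$ is finite. On the other hand, the initial flight alone gives

$$\Pr[x(t)>x]\ge\int_{x/t}^{x/t+1}P_1e^{-t\nu}dv=e^{-\kappa x(1+o(1))}.$$

Together with Chernoff's inequality this yields $\ln\Pr[x(t)>x]\sim-\kappa x$.

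Now let $b>1$, so that (6) is equivalent to $\alpha+b>2$. We introduce the scaled variables

$$U=(k/\kappa)^{1/(b-1)},\qquad v=Uy,\qquad s=r\kappa U^b,\qquad r>r_0=\max_{y>0}(y-y^b).$$

As $k\to\infty$, $\nu(Uy)/(\kappa U^b)=|y|^b+o(1)(1+|y|^b)$ uniformly in $y$. Consequently $s+\nu-kv\ge c(s+\nu)$ for large $k$. In particular $\phi\le C$ everywhere, and $\phi\ge c$ on $[U,2U]$.

We split (12), with $L=\infty$, at $y=\eta$ for a small $\eta$.

- For $y>\eta$ the scaled integrand is dominated by $Cy^{b-1-\alpha}(y^{-b}+y^{2-2b})$, which is integrable.
- For $y<\eta$ the fraction in (12) lies in $[\frac12,1]$. The integral $\int_0^{\eta U}\nu P_1dv$ is asymptotic to $A\kappa(\eta U)^{b-\alpha}/(b-\alpha)$ if $b>\alpha$. It is much larger than $U^{b-\alpha}$ if $b\le\alpha$.

Hence

$$\frac{\Psi}{2A\kappa U^{b-\alpha}}\to\mathcal J(r)=\int_0^\infty y^{b-1-\alpha}\,\frac{r(r+y^b)-y^2}{(r+y^b)^2-y^2}\,dy, \tag{15}$$

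where $\mathcal J=+\infty$ for $b\le\alpha$.

For $b>\alpha$, $\mathcal J$ is continuous and strictly increasing. It tends to $+\infty$ as $r\to\infty$. It tends to $-\infty$ as $r\downarrow r_0$, because the denominator acquires a double zero at which the numerator is negative. Let $r_*$ be the unique root of $\mathcal J$ for $b>\alpha$, and put $r_*=r_0$ for $b\le\alpha$.

For $r>r_*$ and large $k$, Eqs. (13) and (15) give $M_L\le e^{st}$ for all large $L$. Applied at $2k$, this bound also shows uniform integrability, so $M_L(k)\to M(k)$.

If $b>\alpha$ and $r_0<r<r_*$, the second bound in (13) gives $M\ge cU^{-\alpha}e^{st}$. If $b\le\alpha$, we use instead $M\ge\int P_1e^{t(kv-\nu)}dv$ and integrate near the maximum of $y-y^b$. In both cases

$$\ln M(k)\sim t\,r_*\kappa\,(k/\kappa)^{b/(b-1)}. \tag{16}$$

Kasahara's Tauberian theorem [16] states that $\ln\langle e^{kX}\rangle\sim Ck^p$, with $p>1$, implies $\ln\Pr[X>x]\sim-\sup_{k>0}(kx-Ck^p)$. We apply it to (16) and include the case $b=1$. *For $b\ge1$ and every $t>0$,*

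$$\ln\Pr[x(t)>x]\sim-\chi\,\kappa\,\frac{x^b}{t^{b-1}},\qquad \chi=\begin{cases}1,&b\le\alpha,\\ (r_0/r_*)^{b-1}<1,&b>\alpha.\end{cases} \tag{17}$$

All moments, and some or all exponential moments, of the position are then finite.

The case $b=2$ can be solved in closed form. Define $\psi\in(0,\pi/2)$ by $4r\sin^2\psi=1$, and let $w_\pm=\sqrt r\,e^{\pm i\psi}$. The fraction in (15) equals

$$\frac{r}{2\cos\psi}\left[\frac{e^{3i\psi}}{y^2+w_+^2}+\frac{e^{-3i\psi}}{y^2+w_-^2}\right].$$

Using $\int_0^\infty y^{1-\alpha}(y^2+w^2)^{-1}dy=\pi w^{-\alpha}/[2\sin(\pi\alpha/2)]$ and $r_0=1/4$, we find

$$\mathcal J=\frac{\pi r^{1-\alpha/2}\cos[(3-\alpha)\psi]}{2\sin(\pi\alpha/2)\cos\psi},\qquad\text{hence}\qquad \chi=\sin^2\frac{\pi}{2(3-\alpha)}. \tag{18}$$

The tail is Gaussian on the logarithmic scale, and the Lévy index survives only in its constant. Since $\chi\to1/4$ as $\alpha\to0$, the constant in the general bound (14) is optimal.

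For example, take the Cauchy density with $\theta=1/2$. The rate (2) is $\nu=4(|v|-\arctan|v|)^2/\pi^2$. The velocity has no mean, yet

$$\langle x^2(t)\rangle=\tfrac43\sqrt\pi\;t^{3/2},\qquad \ln\Pr[x(t)>x]\sim-\frac{2x^2}{\pi^2t}. \tag{19}$$

### C. The density and the number of flights

For $1<b<\alpha$, the exponent in (17) is that of a single flight with the velocity $u=x/t$. That flight contributes

$$p_{\rm ball}(x,t)=t^{-1}P_1(u)\,e^{-t\nu(u)}$$

to the position density $p_x(x,t)$. We now determine whether it really dominates. Put

$$R=\nu(u),\qquad \sigma=\nu''(u),\qquad D(v)=\nu(v)-R-\nu'(u)(v-u),\qquad g=\nu P_1,\qquad h=\nu^2P_1/\bar\nu .$$

On a path with $\sum\tau_i=t$ and $\sum\tau_iv_i=x$, we have $\sum\tau_i\nu(v_i)=tR+\sum\tau_iD(v_i)$. Summing over the number of flights gives the exact series

$$p_x(x,t)=e^{-tR}\sum_{n\ge1}\int W_n\,e^{-\sum\tau_iD(v_i)}\,\delta\Big(t-\sum\tau_i\Big)\,\delta\Big(\sum\tau_i(v_i-u)\Big)\prod_{i=1}^n dv_i\,d\tau_i . \tag{20}$$

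Here $W_1=P_1(v_1)$, and $W_n=\bar\nu^{-1}g(v_1)h(v_2)\cdots h(v_{n-1})g(v_n)$ for $n\ge2$.

Let $N$ be the number of flights with a velocity in $[u/2,3u/2]$. Inserting $\zeta^N$ into (20) defines $p_\zeta(x,t)$. The ratio $p_\zeta/p_x$ is the generating function of $N$ conditioned on $x(t)=x$.

Near $u$, $D(v)$ is close to $\sigma w^2/2$ with $w=v-u$. For $j$ such flights the relevant integral is Gaussian in the $w_i$ and of the Dirichlet type in the $\tau_i$:

$$\begin{aligned}\Phi_j^\sigma(t,y)&=\int e^{-\frac\sigma2\sum\tau_iw_i^2}\,\delta\Big(t-\sum\tau_i\Big)\delta\Big(y-\sum\tau_iw_i\Big)\prod_{i=1}^j dw_i\,d\tau_i\\&=\frac{\sqrt\pi}{t\,\Gamma(j/2)}\Big(\pi\sqrt{2t/\sigma}\Big)^{j-1}e^{-\sigma y^2/2t}.\end{aligned} \tag{21}$$

Each additional flight carries the weight $h(u)$. The sum over $j$ therefore produces a Mittag-Leffler function, $F=\sqrt\pi\,E_{1/2,1/2}$:

$$F(z)=\sum_{j\ge1}\frac{\sqrt\pi\,z^{j-1}}{\Gamma(j/2)}=1+\sqrt\pi\,z\,e^{z^2}(1+\operatorname{erf}z),\qquad z=\frac{\pi\nu(u)^2P_1(u)}{\bar\nu}\sqrt{\frac{2t}{\nu''(u)}}. \tag{22}$$

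In the Appendix we prove that all other flights only add a factor $b/(b-1)$ at each end of the time interval. The precise statement is the following.

*Let $1<b<\alpha$. For any $t_0>0$, $\zeta>0$ and $\varepsilon\in(0,1)$ there is $u_0$ such that, for all $t\ge t_0$ and $x\ge u_0t$,*

$$(1-\varepsilon)\,\zeta F\big((1-\varepsilon)\zeta z\big)\le\Big(\frac{b-1}{b}\Big)^2\frac{p_\zeta(x,t)}{p_{\rm ball}(x,t)}\le(1+\varepsilon)\,\zeta F\big((1+\varepsilon)\zeta z\big). \tag{23}$$

By (4),

$$z\sim z_t\,u^{3b/2-\alpha},\qquad z_t=\frac{\pi A\kappa^{3/2}}{\bar\nu}\sqrt{\frac{2t}{b(b-1)}}. \tag{24}$$

At a fixed time and for $x\to\infty$ there are thus three regimes. The statements about $N$ are conditional on $x(t)=x$.

1. If $b<2\alpha/3$, then $p_x\sim[b/(b-1)]^2p_{\rm ball}$, and $N=1$ with a probability tending to one.
2. If $b=2\alpha/3$, then $p_x\sim[b/(b-1)]^2F(z_t)\,p_{\rm ball}$, and $\Pr[N=j]\to\sqrt\pi\,z_t^{j-1}/[\Gamma(j/2)F(z_t)]$.
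3. If $b>2\alpha/3$, then $\ln(p_x/p_{\rm ball})\sim z^2\to\infty$, and $N/(2z^2)\to1$ in probability.

The first two claims about $N$ follow from the convergence of the generating functions. For the third, Eq. (23) gives $z^{-2}\ln\langle\zeta^N\rangle\to\zeta^2-1$, and we apply Chernoff's inequality with $\zeta$ slightly above and below one.

The first two regimes require $\alpha>3/2$. In the first regime, the uniformity in time locates the single-flight region at late times: it is $x\gg t^{1+1/(2\alpha-3b)}$, where $z\to0$.

## V. Comparison with other models of long jumps

The position driven by an Ornstein–Uhlenbeck–Lévy velocity is a linear functional of a stable noise. The same holds for a superposition of such velocities with prescribed damping constants. These positions are $\alpha$-stable whatever the memory kernel, in agreement with the comparison made in Ref. [6]. For KP the velocity distribution imposes no such restriction. At any fixed $\alpha$, a sufficiently small $\theta$ gives an arbitrarily large exponent $b$ in (17).

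The generalised Lévy walks of Refs. [2–4] tie the speed deterministically to a power-law distributed duration. Eq. (11) is the analogue of the algebraic tails obtained for them in Ref. [4], and Sec. IV A proves the single-flight mechanism for KP. The regime $b>1$ is different, because the tail is lighter than exponential although the speed is unbounded and has an infinite variance.

For a fixed number of summands with tails lighter than exponential, a large sum is known to be shared equally among them [17]. In KP the flights which carry a large displacement likewise have nearly equal velocities. Their number, however, is free, and it is selected by the parameter $z$. For $b>2\alpha/3$ the single-flight formula misses an unbounded factor, although it still gives the leading exponent as long as $b\le\alpha$. For $b>\alpha$ it misses even that exponent, since $\chi<1$. Unlike the condensation of Ref. [11], which appears at late times for a constant rate, these transitions are present at every fixed time. We are not aware of earlier derivations of them.

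## VI. Summary and conclusions

For a stable velocity distribution and the rate (2), the results cover the whole parameter plane. With $b=(2-\alpha)/\theta$ they read as follows.

| Parameters | Position tail | Variance |
|---|---|---|
| $\theta\ge1$, $\alpha(1+\theta)\le2$ | the sum of flights diverges | undefined |
| $\theta\ge1$, $\alpha(1+\theta)>2$ | $Ktx^{-\mu}$, $\mu\le2$ | infinite |
| $2-\alpha<\theta<1$ | $Ktx^{-\mu}$, $\mu>2$ | $\propto t^{2-\theta}$ |
| $\theta=2-\alpha<1$ | $\exp[-\kappa x(1+o(1))]$ | $\propto t^{2-\theta}$ |
| $\theta<\min(1,2-\alpha)$ | $\exp[-\chi\kappa x^bt^{1-b}(1+o(1))]$ | $\propto t^{2-\theta}$ |

The observation of Ref. [6], that long velocity tails are compatible with a finite position variance, is confirmed with the threshold $\theta=1$ in place of $\theta=2$. It extends to every symmetric velocity density. It also holds in a much stronger form, since the position can have all moments finite and a Gaussian or lighter tail.

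The asymptotics includes the exact prefactor for $b<1$ and for $1<b\le2\alpha/3$. For $\max(1,2\alpha/3)<b<\alpha$ we have determined $\ln p_x$ up to $o(z^2)$. For $b=1$ and for $b\ge\alpha$ we have determined only the leading term of the logarithm of the tail.

## Appendix

We prove (23). All limits are taken as $u\to\infty$ and are uniform in $t\ge t_0$. It suffices to obtain (23) with $1\pm O(\varepsilon)$ in place of $1\pm\varepsilon$, for small $\varepsilon$.

In the variables $\tau_i$ and $y_i=\tau_i(v_i-u)$, each term of (20) is a convolution, evaluated at $(t,0)$, of nonnegative kernels

$$\tau^{-1}f(u+y/\tau)\,e^{-\tau D(u+y/\tau)},\qquad f\in\{P_1,g,h\}.$$

This fixes the version of the density. It also allows us to eliminate the delta functions by means of any one flight.

**Near and far flights.** A flight is called *near* if $|v-u|\le\eta u$, and *far* otherwise. By (4) and Taylor's formula, we can fix $\eta<1/2$ so that, for large $u$ and near $v$,

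$$\frac{D(v)}{\sigma(v-u)^2/2}\in[1-\varepsilon,1+\varepsilon],\qquad \frac{f(v)}{f(u)}\in[1-\varepsilon,1+\varepsilon]. \tag{A1}$$

Also $\sigma u^2\sim b(b-1)R$ and, uniformly in real $a$,

$$D(ua)/R=|a|^b-1-b(a-1)+o(1)(1+|a|^b).$$

The leading expression is positive for $a\ne1$ and grows like $|a|^b$. Thus

$$D(v)\ge c\,[R+\nu(v)]\qquad\text{for far }v. \tag{A2}$$

For fixed $v$, $D(v)/R\to b-1$. Since $g$ is integrable, (A2) and dominated convergence give

$$\rho=\int_{\rm far}\frac hD\,dv\to0,\qquad \omega=\int_{\rm far}\frac gD\,dv\sim\frac{\bar\nu}{(b-1)R}. \tag{A3}$$

These limits do not change when $g$ and $h$ are multiplied by $\zeta$ on $[u/2,3u/2]$. We include this factor in $\rho$ and $\omega$.

**Paths on which far flights last longer than $\varepsilon t$.** Such paths have $n\ge2$. Put $\gamma=c\varepsilon R/4$, with $c$ from (A2). Then $\sum\tau_iD(v_i)\ge4\gamma t$. Since $D\ge0$, and $\nu\le CR$ on near flights,

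$$\sum\tau_iD(v_i)\ge\gamma t+\sum\tau_i\big[\gamma+\tfrac12D(v_i)\big]\ge\gamma t+c'\sum\tau_i\,[R+\nu(v_i)].$$

We eliminate the delta functions using the longest flight, which lasts at least $t/n$. The function $g$ is bounded and $\nu e^{-c'\tau\nu}\le C/\tau$. The kernel of this flight is therefore at most $C(n/t)(1+n/t)$.

Each of the other flights contributes at most $C\int f/(R+\nu)\,dv$, with $f=g$ or $h$. This tends to zero by dominated convergence. Allowing for the $n$ choices of the longest flight, these paths contribute to $e^{tR}p_\zeta$ at most

$$Ce^{-\gamma t}\sum_{n\ge2}\frac{n^2}{t}\Big(1+\frac nt\Big)2^{-n}\le\frac Ct\,e^{-\gamma t_0}=o\big(P_1(u)/t\big).$$

Since $F\ge1$, they are negligible.

**Upper bound.** Each remaining path has $j\ge1$ near flights, of a total duration $t'\ge(1-\varepsilon)t$. We fix the far flights and use (A1). The exponential factors of the near flights integrate to at most

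$$\sup_y\Phi_j^{(1-\varepsilon)\sigma}(t',y)\le(1-\varepsilon)^{-(j+1)/2}\,\Phi_j^\sigma(t,0).$$

We then integrate over the far flights without constraints. Each of them gives $\rho$ in the interior of the path and $\omega$ at an end. The far flights in each of the $j-1$ gaps between near flights sum to $(1-\rho)^{-1}$.

At an end of the path there are two possibilities. Either there is a string of far flights, with the total weight $\omega/(1-\rho)$, or the outermost flight is near and its weight $h(u)$ is replaced by $g(u)=h(u)\bar\nu/R$. Each end therefore gives the factor

$$E=\frac{\bar\nu}R+\frac\omega{1-\rho}\sim\frac{b}{b-1}\,\frac{\bar\nu}{R}.$$

This counting includes $n=1$, because $P_1(u)=\bar\nu^{-1}h(u)(\bar\nu/R)^2$. Altogether these paths contribute to $e^{tR}p_\zeta$ at most

$$\frac{E^2}{\bar\nu}\sum_{j\ge1}\frac{[(1+\varepsilon)\zeta h(u)]^j}{(1-\rho)^{j-1}(1-\varepsilon)^{(j+1)/2}}\,\Phi_j^\sigma(t,0).$$

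We have $E^2h(u)/\bar\nu\sim[b/(b-1)]^2P_1(u)$. By (21) and (22), this is the upper bound in (23).

**Lower bound.** We keep the paths which consist of $j$ consecutive near flights and, optionally, one far flight at each end, with $|v|\le V$ and $\tau\le V/R$. The weight of such an end flight is

$$\int_{-V}^Vg\,\frac{1-e^{-VD/R}}{D}\,dv .$$

For a large fixed $V$ and large $u$, it is at least $(1-\varepsilon)\bar\nu/[(b-1)R]$. Each end thus gives at least $(1-\varepsilon)b\bar\nu/[(b-1)R]$.

The near flights must have the total duration $t'=t-O(1/R)\le t$ and satisfy $\sum\tau_iw_i=y$, where $y=O(u/R)$. Hence $\sigma y^2/t'\to0$, and $|y|/t'\le\eta u/2$ for large $u$. Put $\sigma'=(1+\varepsilon)\sigma$. By (A1), the near flights contribute at least

$$[(1-\varepsilon)\zeta h(u)]^j\,\Phi_j^{\sigma'}(t',y)\,\Pi_j .$$

Here $\Pi_j$ is the probability that $|w_i-y/t'|\le\eta u/2$ for all $i$, under the normalised integrand of $\Phi_j^{\sigma'}(t',y)$.

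Under this law the fractions $\tau_i/t'$ have the Dirichlet distribution with all parameters equal to $1/2$. Given them, the variables $w_i-y/t'$ are jointly Gaussian and centred, with the variances $(1/\tau_i-1/t')/\sigma'$.

Šidák's inequality [18] states that the probability of a symmetric rectangle under a centred Gaussian law is at least the product of its marginal probabilities. For a standard normal variable $Y$, $-\ln\Pr[|Y|\le a]\le Ca^{-1/2}$ for all $a>0$. Since $\sigma'u^2\ge cR$, these two facts and Jensen's inequality give

$$\Pi_j\ge\exp\big[-Cj\,\langle(R\tau_1)^{-1/4}\rangle\big]\ge\exp\big[-Cj\,(j/Rt)^{1/4}\big].$$

In the last step we used

$$\langle(\tau_1/t')^{-1/4}\rangle=\frac{\Gamma(1/4)\,\Gamma(j/2)}{\Gamma(1/2)\,\Gamma(j/2-1/4)}\le Cj^{1/4}.$$

There is therefore a constant $\varepsilon'>0$ such that $\Pi_j\ge e^{-\varepsilon j}$ for all $j\le j_0=\lfloor\varepsilon'Rt\rfloor$. Moreover, by (21),

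$$\Phi_j^{\sigma'}(t',y)\ge(1-\varepsilon)\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^{(j-1)/2}\Phi_j^\sigma(t,0).$$

Summing over $j\le j_0$ gives the lower bound in (23), with the series for $F$ cut at $j_0$. The omitted part of the series is at most

$$2^{-j_0}F(2\zeta z)\le C\,2^{-j_0}e^{8\zeta^2z^2}.$$

This tends to zero, because $Rt\to\infty$ and $z^2/(Rt)=O(u^{2(b-\alpha)})\to0$. Since $F\ge1$, the proof of (23) is complete.
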